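\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\shin}{\mathscr{S}^*}
\newcommand{\Hcusp}{H_{2-2k}^{\mathrm{cusp}}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ca}{\mathfrak{a}}
\newcommand{\cb}{\mathfrak{b}}

\begin{document}

\title[An explicit primitive for cycle integrals]{An explicit primitive for cycle integrals of weakly holomorphic modular forms}
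\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F37, 11F11}
\keywords{Cycle integrals, harmonic weak Maass forms, Rankin--Cohen brackets, Shintani lift}

\begin{abstract}
Bringmann, Guerzhoy, and Kane proved that the two modular forms of weight $2k$ attached to a harmonic weak Maass form of weight $2-2k$ have complex conjugate cycle integrals, up to a constant factor. We deduce their theorem from the fundamental theorem of calculus by writing down a primitive. The same primitive handles closed geodesics and the regularized integrals which arise for square discriminants.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Cycle integrals provide the passage from integral to half-integral weight in Shimura's correspondence \cite{Shimura}. Shintani \cite{Shintani} showed that the traces of the cycle integrals of a cusp form of weight $2k$ are the Fourier coefficients of a cusp form of weight $k+\frac12$, and Kohnen and Zagier \cite{KZ} expressed the individual integrals in terms of periods. Duke, Imamo\={g}lu, and T\'oth \cite{DIT} later studied these integrals for \emph{weakly holomorphic modular forms}, which may have a pole at the cusp.

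Fix an integer $k\geq 1$, and let $\QQ_D$ be the set of integral binary quadratic forms of discriminant $D>0$. The cycle integral of a form $F$ of weight $2k$ for $\SL_2(\Z)$ along $Q\in\QQ_D$ is
\begin{equation}\label{eqn:cycdef}
\CC(F;Q):=\int_{C_Q}F(z)Q(z,1)^{k-1}dz.
\end{equation}
The geodesic arc $C_Q$, and the regularization needed when $D$ is a square, are recalled in Section \ref{sec:setup}.

Write $z=x+iy$, $q:=e^{2\pi iz}$, $\partial:=\frac{\partial}{\partial z}$, and $\dbar:=\frac{\partial}{\partial\overline z}$. A harmonic weak Maass form $\cM$ of weight $2-2k$ gives rise to two weakly holomorphic modular forms of weight $2k$ (see \cite{BF,BOR}), namely
\[
\xi_{2-2k}(\cM):=2iy^{2-2k}\,\overline{\dbar\cM}
\qquad\text{and}\qquad
\DD^{2k-1}(\cM):=(2\pi i)^{1-2k}\partial^{2k-1}\cM.
\]
We write $\cM\in\Hcusp$ if the first of these lies in the space $S_{2k}$ of cusp forms. Our purpose is to give a short proof of the main theorem of Bringmann, Guerzhoy, and Kane \cite[Theorem 1.1]{BGK}.

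\begin{theorem}\label{thm:main}
Let $\cM\in\Hcusp$ and $Q\in\QQ_D$, where $D>0$ is any discriminant, square or not. Then
\begin{equation}\label{eqn:main}
\CC\left(\xi_{2-2k}(\cM);Q\right)=-\frac{(4\pi)^{2k-1}}{(2k-2)!}\,\overline{\CC\left(\DD^{2k-1}(\cM);Q\right)}.
\end{equation}
\end{theorem}

Since $\xi_{2-2k}$ annihilates holomorphic functions, this contains \cite[Corollary 1.2]{BGK}.

\begin{corollary}
All cycle integrals of $\DD^{2k-1}(G)$ vanish when $G$ is a weakly holomorphic modular form of weight $2-2k$.
\end{corollary}

For non-square $D$, the proof in \cite{BGK} combines the reduction theory of indefinite forms, an extension of the period formula of \cite{KZ}, and a theorem of Bringmann, Fricke, and Kent \cite{BFK} on period polynomials. For square $D$ it rests on separate results of \cite{BFK} about twisted $L$-series. The simplest proof known to us for non-square $D$ is that of Alfes-Neumann and Schwagenscheidt (\cite[Section 7]{AS1} and \cite{AS2}). They move the geodesic to the imaginary axis and show that raising and lowering a modular form lead to the same cycle integral. The commutation relations of the Maass operators then give a recursion, which they iterate and combine with Bol's identity. Infinite geodesics are also considered in \cite{AS1}, but we know of no comparably short proof of Theorem \ref{thm:main} for square $D$.

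The proof given here uses the single function
\begin{equation}\label{eqn:Phidef}
\Phi_Q:=(2\pi i)^{1-2k}\sum_{j=0}^{2k-2}(-1)^j\,\partial^j\!\left(Q(z,1)^{k-1}\right)\partial^{2k-2-j}\cM.
\end{equation}
Its $\partial$-derivative telescopes to one of the two integrands in \eqref{eqn:main}. By Taylor's formula, its $\dbar$-derivative is a multiple of the conjugate of the other. The theorem therefore says that the integral of $d\Phi_Q$ over $C_Q$ vanishes. For non-square $D$ this holds because $\Phi_Q$ is invariant under the automorphs of $Q$. For square $D$ it holds because the two cusps contribute no boundary term. No periods, $L$-series, reduction theory, or raising operators are needed.

As in \cite{BGK}, Theorem \ref{thm:main} extends the Shintani lift to the space $S_{2k}^!$ of weakly holomorphic modular forms of weight $2k$ with constant term zero. Let $\delta$ be a fundamental discriminant with $(-1)^k\delta>0$, and let $\chi_\delta$ be the associated genus character, which takes values in $\{0,\pm1\}$ (see \cite{Kohnen}). For $f\in S_{2k}^!$ put
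\[
\shin_\delta(f):=\sum_{\substack{m>0\\ (-1)^km\equiv 0,1\ (\mathrm{mod}\ 4)}}\ \sum_{Q\in\QQ_{|\delta|m}/\SL_2(\Z)}\chi_\delta(Q)\,\CC(f;Q)\,q^m.
\]
Let $\mathbb{S}_{k+\frac12}$ be Kohnen's plus space of cusp forms of weight $k+\frac12$ for $\Gamma_0(4)$, and let $h^c$ be the $q$-series obtained by conjugating the coefficients of $h$. We recover \cite[Theorem 1.3 (1), (2)]{BGK}.

\begin{theorem}\label{thm:Shintani}
With $\delta$ as above, the following hold.
\begin{enumerate}
\item The lift $\shin_\delta$ maps $S_{2k}^!$ to $\mathbb{S}_{k+\frac12}$.
\item Every $\cM\in\Hcusp$ satisfies
\[
\shin_\delta\left(\xi_{2-2k}(\cM)\right)=-\frac{(4\pi)^{2k-1}}{(2k-2)!}\left(\shin_\delta\left(\DD^{2k-1}(\cM)\right)\right)^c.
\]
\end{enumerate}
\end{theorem}

\begin{remarks}
\leavevmode
\begin{enumerate}
\item The sum in \eqref{eqn:Phidef} is a classical expression. It is the boundary term in repeated integration by parts (Lagrange's bilinear concomitant). It is also the Rankin--Cohen bracket of order $2k-2$ of two functions of weight $2-2k$, so that Lemma \ref{lem:bracket} (3) below is essentially a case of \cite[Theorem 7.1]{Cohen}. On polynomials it is the invariant pairing of Eichler--Shimura theory. We prove the properties that we use.
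\item The idea that \eqref{eqn:main} reflects the exactness of a differential form is not new. According to \cite{AS2}, Funke obtained a proof of the non-square case by comparing cohomology classes. The relation between the classes of $\DD^{2k-1}(\cM)$ and $\xi_{2-2k}(\cM)$, and vector-valued primitives which realize it, appear in work of Candelori \cite{Candelori}, Brown \cite{Brown}, Fonseca \cite[Section 7]{Fonseca}, and Brown and Fonseca \cite{BrownFonseca}. For weakly holomorphic $\cM$, see also \cite[Section 4]{BrownHain}. Theorem \ref{thm:primitive} is an explicit scalar form of this relation. Our contribution is its direct verification from \eqref{eqn:Phidef}, and the observation that the same formula settles the square case.
\item The third part of \cite[Theorem 1.3]{BGK} is a classical computation with Eisenstein series which does not involve Theorem \ref{thm:main}, and we do not revisit it. A different approach to Theorem \ref{thm:Shintani} (1), by regularized theta lifts, is given in \cite{AS3}.
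\end{enumerate}
\end{remarks}

Section \ref{sec:setup} contains the definitions and the two properties of $\Phi_Q$ that we need. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Theorem \ref{thm:Shintani} in Section \ref{sec:Shintani}.

\section{Cycle integrals and primitives}\label{sec:setup}

Throughout, $n:=2k-2$. For a function $F$ on the upper half-plane $\HH$ and $\gamma=\left(\begin{smallmatrix}*&*\\ c&d\end{smallmatrix}\right)\in\SL_2(\R)$, we write
\[
(F|\gamma)(z):=(cz+d)^nF(\gamma z).
\]
This action preserves the space $V$ of polynomials in $z$ of degree at most $n$. For $Q\in\QQ_D$ we set $p_Q(z):=Q(z,1)^{k-1}\in V$, so that $p_{Q\circ\gamma}=p_Q|\gamma$.

A \emph{harmonic weak Maass form} of weight $2-2k$ is a smooth function $\cM$ on $\HH$ which satisfies $\cM|\gamma=\cM$ for $\gamma\in\SL_2(\Z)$, grows at most like $e^{Cy}$ as $y\to\infty$, and is annihilated by the Laplacian $\Delta_{2-2k}=-\xi_{2k}\circ\xi_{2-2k}$. The last condition says that $\xi_{2-2k}(\cM)$ is holomorphic. If $\cM\in\Hcusp$, then its Fourier expansion has the shape \cite[Section 3]{BF}
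\[
\cM(z)=\sum_{m\geq -N}c^+(m)q^m+\sum_{m<0}c^-(m)\,\Gamma(2k-1,4\pi|m|y)\,q^m.
\]
The incomplete gamma function $\Gamma(2k-1,t)$ is $e^{-t}$ times a polynomial in $t$. Hence
\begin{equation}\label{eqn:Fourier}
\cM=\sum_{-N\leq m<0}c^+(m)q^m+c^+(0)+E,
\end{equation}
where $E$ and each of its derivatives are $O(e^{-\pi y})$ as $y\to\infty$.

Next we recall the cycles. For $Q=[a,b,c]\in\QQ_D$, let $S_Q$ be the geodesic $a|z|^2+bx+c=0$, whose endpoints are the roots of $Q$ in $\mathbb{P}^1(\R)$. It is oriented counterclockwise if $a>0$, and in general compatibly with the action of $\SL_2(\Z)$. If $D$ is not a square, then the stabilizer of $Q$ in $\SL_2(\Z)$ is infinite cyclic modulo $\pm1$. In this case $C_Q$ is the arc from a point $z_0\in S_Q$ to $\gamma_Qz_0$, where $\gamma_Q$ is the generator which moves $z_0$ in the positive direction. The proof of Theorem \ref{thm:main} works for either orientation and uses only that $Q\circ\gamma_Q=Q$, so it does not depend on these conventions.

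If $D$ is a square, then $C_Q=S_Q$ runs from a cusp $\ca$ to a cusp $\cb$, and \eqref{eqn:cycdef} is regularized as in \cite{BFK,BGK}. For $h$ holomorphic and of at most exponential growth, and $z_0\in\HH$, put
\[
R.\!\int_{z_0}^{i\infty}h(z)\,dz:=\left[\int_{z_0}^{i\infty}e^{iuz}h(z)\,dz\right]_{u=0}.
\]
Here one integrates along the vertical ray for $\re(u)\gg0$ and then continues analytically to $u=0$. The integral $R.\!\int_{z_0}^{\ca}$ is reduced to this case by the substitution $z\mapsto\sigma z$, where $\sigma\in\SL_2(\Z)$ and $\sigma(i\infty)=\ca$. The integral in \eqref{eqn:cycdef} then means $R.\!\int_{z_0}^{\cb}-R.\!\int_{z_0}^{\ca}$. For cusp forms this is the ordinary integral.

We can now state the properties of the function \eqref{eqn:Phidef}.

\begin{theorem}\label{thm:primitive}
Let $\cM$ be a harmonic weak Maass form of weight $2-2k$, and put
\[
f:=\DD^{2k-1}(\cM),\qquad g:=\xi_{2-2k}(\cM),\qquad \lambda:=\frac{(2k-2)!}{(4\pi)^{2k-1}}.
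\]
Then for all $Q\in\QQ_D$ and $\gamma\in\SL_2(\Z)$ we have
\begin{align}
\Phi_Q(\gamma z)&=\Phi_{Q\circ\gamma}(z),\label{eqn:inv}\\
d\Phi_Q&=fp_Q\,dz+\lambda\,\overline{gp_Q\,dz}.\label{eqn:exact}
\end{align}
\end{theorem}

The proof uses three elementary facts about the bracket
\[
\{p,F\}:=\sum_{j=0}^n(-1)^jp^{(j)}\,\partial^{n-j}F\qquad\left(p\in V,\ F\in C^\infty(\HH)\right).
\]

\begin{lemma}\label{lem:bracket}
For $w\in\C$ and $\gamma\in\SL_2(\R)$, we have
\begin{enumerate}
\item $\partial\{p,F\}=p\,\partial^{n+1}F$,
\item $\{p,(z-w)^n\}=n!\,p(w)$,
\item $\{p|\gamma,F|\gamma\}=\{p,F\}\circ\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The differentiated sum telescopes, and $p^{(n+1)}=0$.

(2) The left-hand side is $n!\sum_{j=0}^np^{(j)}(z)(w-z)^j/j!$, so this is Taylor's formula.

(3) Fix $z_0\in\HH$. Since $\gamma$ is holomorphic, the values of both sides at $z_0$ are linear forms in the numbers $(\partial^jF)(\gamma z_0)$ with $0\leq j\leq n$. We may therefore replace $F$ by the element of $V$ with the same derivatives at $\gamma z_0$. The polynomials $(z-\gamma w)^n$ with $w\in\HH$ span $V$, so we may take $F=(z-\gamma w)^n$. The identity $\gamma z-\gamma w=\frac{z-w}{(cz+d)(cw+d)}$ gives $F|\gamma=(cw+d)^{-n}(z-w)^n$. By (2), both sides then equal $n!\,p(\gamma w)$.
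\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primitive}]
We have $\Phi_Q=(2\pi i)^{-n-1}\{p_Q,\cM\}$. Part (3) of the lemma gives \eqref{eqn:inv}, and part (1) gives $\partial\Phi_Q=fp_Q$. The definition of $g$ can be rewritten as
\[
\dbar\cM=-(2i)^{-n-1}\,\overline{g(z)}\,(z-\overline z)^n.
\]
The functions $\overline{g}$ and $\overline z$ are antiholomorphic, so $\partial$ treats them as constants, and the computation in part (2) applies with $w=\overline z$. Since $p_Q$ is a polynomial with real coefficients and $n$ is even, we obtain
\[
\dbar\Phi_Q=(2\pi i)^{-n-1}\{p_Q,\dbar\cM\}=-(-4\pi)^{-n-1}\,n!\;\overline{g(z)}\,p_Q(\overline z)=\lambda\,\overline{gp_Q}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\cM\in\Hcusp$ and $Q\in\QQ_D$. In the notation of Theorem \ref{thm:primitive}, the identity \eqref{eqn:main} is equivalent to
\begin{equation}\label{eqn:goal}
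\CC(f;Q)+\lambda\,\overline{\CC(g;Q)}=0.
\end{equation}
We integrate \eqref{eqn:exact}, first over closed geodesics and then over infinite ones.

\begin{proposition}\label{prop:nonsquare}
Equation \eqref{eqn:goal} holds for non-square $D$.
\end{proposition}

\begin{proof}
By \eqref{eqn:exact}, the left-hand side equals $\Phi_Q(\gamma_Qz_0)-\Phi_Q(z_0)$. This vanishes by \eqref{eqn:inv}, because $Q\circ\gamma_Q=Q$.
\end{proof}

\begin{proposition}\label{prop:square}
Equation \eqref{eqn:goal} holds for square $D$.
\end{proposition}

\begin{proof}
If $k=1$, then constants lie in $\Hcusp$ and affect neither $f$ nor $g$, so in this case we may assume that $c^+(0)=0$. It suffices to show that each of the two endpoints $\ca$ of $S_Q$ satisfies
\begin{equation}\label{eqn:half}
R.\!\int_{z_0}^{\ca}fp_Q\,dz+\lambda\,\overline{\int_{z_0}^{\ca}gp_Q\,dz}=-\Phi_Q(z_0),
\end{equation}
since \eqref{eqn:goal} is the difference of these two identities.

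Write $\ca=\sigma(i\infty)$ with $\sigma\in\SL_2(\Z)$, and replace $(Q,z_0,\ca)$ by $(Q\circ\sigma,\sigma^{-1}z_0,i\infty)$. The left-hand side of \eqref{eqn:half} is unchanged because $f$ and $g$ have weight $2k$, and the right-hand side is unchanged by \eqref{eqn:inv}. We may thus assume that $\ca=i\infty$. Then $Q=[0,b,c]$, so $p_Q$ has degree $k-1$.

Now insert \eqref{eqn:Fourier} into $\{p_Q,\cM\}$. The constant term contributes $c^+(0)\,p_Q^{(2k-2)}$. This is zero, for $k\geq2$ because $2k-2>k-1$, and for $k=1$ by assumption. On the vertical ray from $z_0$, the function $\Phi_Q$ is therefore a finite linear combination of terms $z^jq^m$ with $m<0$, plus $O(e^{-y})$. The integral $\int_{z_0}^{i\infty}e^{iuz}z^jq^m\,dz$ equals $e^{iuz_0}$ times a polynomial in $(u+2\pi m)^{-1}$. Consequently
\[
I(u):=\int_{z_0}^{i\infty}e^{iuz}\,\Phi_Q(z)\,dz
\]
extends meromorphically to $\re(u)>-1$ and has no pole at $u=0$. For $\re(u)\gg0$, \eqref{eqn:exact} and integration by parts along the ray give
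\[
\int_{z_0}^{i\infty}e^{iuz}fp_Q\,dz+\lambda\int_{z_0}^{i\infty}e^{iuz}\,\overline{gp_Q\,dz}=-e^{iuz_0}\Phi_Q(z_0)-iu\,I(u).
\]
Since $g$ is a cusp form, the second integral converges and is holomorphic for $\re(u)>-1$. Continuing to $u=0$ yields \eqref{eqn:half}.
\end{proof}

Propositions \ref{prop:nonsquare} and \ref{prop:square} together prove Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:Shintani}}\label{sec:Shintani}

This application uses two published results, neither of which was needed above. The first is Shintani's theorem \cite{Shintani}, in the form given by Kohnen \cite{Kohnen}, that $\shin_\delta$ maps $S_{2k}$ to $\mathbb{S}_{k+\frac12}$. The second is that every finitely supported sequence $(c^+(m))_{m<0}$ occurs in \eqref{eqn:Fourier} for some $\cM\in\Hcusp$ \cite[Proposition 3.11]{BF}.

\begin{proof}[Proof of Theorem \ref{thm:Shintani}]
As in \cite{BGK}, part (2) is obtained by multiplying \eqref{eqn:main} by the real number $\chi_\delta(Q)$ and summing over the classes of each discriminant $|\delta|m$.

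For (1), let $f=\sum_{m\neq0}a(m)q^m\in S_{2k}^!$. Choose $\cM\in\Hcusp$ with $c^+(m)=m^{1-2k}a(m)$ for all $m<0$. By \eqref{eqn:Fourier}, the form $f_0:=f-\DD^{2k-1}(\cM)$ tends to zero at $i\infty$, so $f_0\in S_{2k}$. Part (2) gives
\[
\shin_\delta(f)=\shin_\delta(f_0)-\lambda\left(\shin_\delta\left(\xi_{2-2k}(\cM)\right)\right)^c.
\]
The map $h\mapsto h^c$ preserves $\mathbb{S}_{k+\frac12}$, so both terms lie in this space by Shintani's theorem.
\end{proof}

\end{document}
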